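\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\eps{{\varepsilon}}
\def\Norm{{\rm Norm}}
\def\Gal{{\rm Gal}}
\def\rmi{{\rm i}}
\def\oxi{{\overline{\xi}}}

\begin{document}

\title[Effective approximation to complex algebraic numbers]{A short proof of the Bajpai--Bugeaud theorems on effective approximation to complex algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bajpai and Bugeaud improved effectively the exponent in Liouville's inequality for certain non-real algebraic numbers and approximants of degree at most $2$, $3$ or $4$. We derive their three theorems, under weaker hypotheses, and their bound for norm forms in five variables from one short argument, which involves no unit equations.
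\end{abstract}

\maketitle

\section{Introduction}

The height $H(P)$ of a complex polynomial $P$ is the largest modulus of its coefficients, and the height $H(\alpha)$ of an algebraic number $\alpha$ is that of its minimal polynomial over $\Z$. Fix an algebraic number $\xi$ of degree $d$, and let $\alpha$ range over the algebraic numbers of degree at most $n$, where $n<d$.

For real $\xi$, Liouville's argument bounds $|\xi-\alpha|$ from below by a computable multiple of $H(\alpha)^{-d}$. The theorems of Roth \cite{Ro55} and Schmidt \cite{Schm70} replace $d$ by $n+1+\eps$, at the price of a constant which their proofs do not allow one to compute. For $n=1$ and $d\ge3$, Feldman \cite{Fe71} obtained an effective exponent slightly smaller than $d$ by means of linear forms in logarithms.

For non-real $\xi$, Liouville's inequality reads
\begin{equation}\label{liouv}
|\xi-\alpha|>c(\xi)\,H(\alpha)^{-d/2}.
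\end{equation}
The ineffective theory is due in this case to Bugeaud and Evertse \cite{BuEv09}. The first effective gains in the exponent of \eqref{liouv} were found by Bajpai and Bugeaud \cite{BB1}, for $n=2,3,4$, following work of Vojta \cite{Vo83} and Bajpai \cite{Baj} on norm-form equations. They require that $\xi$ be totally complex, that is, without real conjugates, and for $n=3,4$ that $\Q(\xi)$ be Galois over $\Q$. Their sequel \cite{BB2} allows real conjugates when $n=2$.

The aim of this note is to give a short proof of the four main theorems of \cite{BB1}. Apart from basic algebraic number theory, it relies only on the estimate for linear forms in logarithms which underlies Feldman's theorem.

\section{Results}

Let $\xi$ be a non-real algebraic number of degree $d$, with complex conjugate $\oxi$. We say that \eqref{liouv} is \emph{effectively improvable in degree $n$} if one can compute from $\xi$ positive numbers $c$ and $\kappa$ such that
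$$
|\xi-\alpha|>c\,H(\alpha)^{-\frac d2+\kappa}
$$
for all algebraic numbers $\alpha$ of degree at most $n$.

\begin{theorem}\label{th2}
If $d\ge5$, or if $d=4$ and $\oxi\notin\Q(\xi)$, then \eqref{liouv} is effectively improvable in degree $2$.
\end{theorem}

\begin{theorem}\label{th3}
If $d\ge6$ and $\oxi\in\Q(\xi)$, then \eqref{liouv} is effectively improvable in degree $3$.
\end{theorem}

\begin{theorem}\label{th4}
If $d\ge8$, if $\oxi\in\Q(\xi)$, and if $1,\xi+\oxi,\xi\oxi$ are linearly independent over $\Q$, then \eqref{liouv} is effectively improvable in degree $4$.
\end{theorem}

These statements contain Theorems 2.1 to 2.3 of \cite{BB1}. Indeed, $\oxi$ lies in $\Q(\xi)$ whenever this field is Galois. Moreover, if $\xi$ is totally complex of degree $4$ and $\oxi\in\Q(\xi)$, then $\Q(\xi)\cap\R$ is a real quadratic field, so $\Q(\xi)$ is a CM-field, and this case is excluded in \cite[Theorem 2.1]{BB1}. Unlike in \cite{BB1}, the independence condition of Theorem \ref{th4} is imposed on $\xi$ alone, and not on all its conjugates.

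The last statement is \cite[Theorem 2.4]{BB1}.

\begin{theorem}\label{thnf}
Suppose that $K=\Q(\xi)$ is totally complex and Galois, of degree $d\ge10$, and that $1,z+\overline z,z\overline z$ are linearly independent over $\Q$ for each conjugate $z$ of $\xi$. One can compute from $\xi$ positive numbers $c$ and $\kappa$ such that
$$
|\Norm_{K/\Q}(P(\xi))|>c\,H(P)^{\kappa}
$$
for all nonzero $P\in\Z[T]$ of degree at most $4$.
\end{theorem}

Section \ref{disc} explains the method and what it owes to earlier work. Section \ref{aux} contains two lemmas, from which the theorems are deduced in Section \ref{proofs}.

\section{Discussion}\label{disc}

\subsection{The method}
Let $P$ be an integer polynomial of degree at most $n$ for which Liouville's bound for $|P(\xi)|$ is nearly attained. Then $P(\xi)$ has small norm, and $|P(z)|$ is nearly as large as $H(P)$ at each conjugate $z\ne\xi,\oxi$. If $\oxi\in\Q(\xi)$, it follows that $P(\oxi)/P(\xi)$ has small height. We regard the conjugates of this quotient as the coefficients of a linear system satisfied by $P$. The solution space has dimension at most $2$. As $P(\xi)$ is tiny, $P$ must be close to a multiple of a polynomial $Q$ of small height with $Q(\xi)=0$. (For $n=2$ this is clear, with $Q=(T-\xi)(T-\oxi)$.) The $d-2$ quotients $P(z)/Q(z)$ are then almost equal, and Baker's theory forces them to be equal. When $d-2>n$, this makes $P$ proportional to $Q$, which is absurd since $P(\xi)\ne0$.

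\subsection{Comparison with earlier proofs}
The proofs in \cite{BB1} proceed through unit equations, with separate arguments for $(n,d)=(2,4)$, for $n=2$ and $d\ge6$, for $n=3$, and for $n=4$. In the last and longest one, a first linear form in logarithms serves to reduce a six-term equation to a three-term equation, which is solved by means of a second one. Vanishing subsums then require a descent to a subfield and a further division into cases, among them a Thue-type equation and a special argument for $d=8$. These steps are not needed here. The note \cite{BB2} applies the method of \cite{BB1} for $n=2$, and we know of no other proof.

Several of our ingredients are borrowed. The small height of $P(\oxi)/P(\xi)$ is a form of the `matching' of Bajpai and Bennett \cite{BajBen}; compare \cite{Baj} and \cite[Lemma 5.3]{BB1}. Lemma \ref{dim}, for which we give a direct proof, is a variant of \cite[Lemma 6.1]{BuEv09}. The latter is used in \cite{BB1}, together with a basis of small height, to handle vanishing subsums. The remark that one may discard polynomials which are small at a third conjugate appears at the end of \cite{BB1} and in \cite{BB2}. Lemma \ref{rigid} is the classical treatment of Thue equations, applied near a point in higher dimension as in \cite{Vo83,Le14}. For $n=2$ and $d\ge5$ our argument is essentially that of \cite{BB1,BB2}. The simplification for $n=3,4$ comes from applying the dimension bound at the outset, before any linear form in logarithms. The vanishing of the linear forms is then the conclusion we want, and no longer a degenerate case.

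\subsection{Purely imaginary numbers}
Let $s>0$ be algebraic of degree $e$, so that $\xi=\rmi\sqrt s$ has degree $2e$. For coprime positive integers $p,q$, the quadratic number $\alpha=\rmi\sqrt{p/q}$ has height $\max\{p,q\}$ and satisfies $|\xi-\alpha|\le|s-p/q|/\sqrt s$. Taking $e\ge3$, we see that Theorem \ref{th2} implies Feldman's theorem. Any proof therefore needs an input of at least that strength.

Taking $s=\sqrt2$, we see that the exponent in \eqref{liouv} is optimal for $n=2$ and $\xi=\rmi\sqrt[4]2$, although $\Q(\xi)$ is not a CM-field. Thus, once real conjugates are allowed, it is not enough to exclude the quartic CM-fields, as is done in Theorem 1.1 of the arXiv version of \cite{BB2}. This accounts for the form of the hypothesis in Theorem \ref{th2}.

\section{Auxiliary results}\label{aux}

We write $h$ for the absolute logarithmic Weil height and put $h_*=\max\{h,1\}$. For a polynomial $Q$ with algebraic coefficients, $h(Q)$ is the largest Weil height of a coefficient.

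\begin{theorem}[Baker, Feldman]\label{baker}
Let $F\subset\C$ be a number field, let $\alpha_1,\dots,\alpha_r\in F^\times$, and let $\eps>0$. There is an effectively computable $C$, depending only on these data, with the following property. If $\beta\in F^\times$, if $b_1,\dots,b_r$ are integers of modulus at most $B$, and if
$$
0<|\beta\alpha_1^{b_1}\cdots\alpha_r^{b_r}-1|\le e^{-\eps B},
$$
then $B\le C\,h_*(\beta)$.
\end{theorem}

\begin{proof}
This goes back to \cite{Fe71,Ba73}. With $t=B/h_*(\beta)$, the standard estimate
$$
\log|\beta\alpha_1^{b_1}\cdots\alpha_r^{b_r}-1|\ge-C'(F,\alpha_1,\dots,\alpha_r)\,h_*(\beta)\max\{1,\log t\}
$$
(see \cite{Bu18,Wa00}) gives $\eps t\le C'\max\{1,\log t\}$, which bounds $t$.
\end{proof}

From now on, $\xi$ is a non-real algebraic \emph{integer} of degree $d>n$, where $n\in\{2,3,4\}$. This is no restriction: for a fixed positive integer $a$, replacing $\xi$, $\alpha$, $P(T)$ by $a\xi$, $a\alpha$, $a^nP(T/a)$ preserves the hypotheses of the theorems and affects only the constant $c$ in their conclusions.

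Let $\sigma_1,\dots,\sigma_d$ be the embeddings of $K=\Q(\xi)$ in $\C$, and put $\xi_i=\sigma_i(\xi)$, with $\xi_1=\xi$ and $\xi_2=\oxi$. Let $F=\Q(\xi_1,\dots,\xi_d)$ and $G=\Gal(F/\Q)$. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ are effective and depend only on $\xi$. Every nonzero $P\in\Z[T]$ of degree at most $n$ satisfies
\begin{equation}\label{trivial}
|P(\xi_i)|\ll H(P)\quad(1\le i\le d),\qquad N(P):=\prod_{i=1}^d|P(\xi_i)|\in\Z_{\ge1}.
\end{equation}

We use two elementary properties of heights, in which $M\ge2$ is a parameter. A bounded number of field operations, applied to elements of $F$ of height $\ll\log M$, yields an element of height $\ll\log M$. If such an element $\beta$ is nonzero, then $M^{-O(1)}\le|\beta|\le M^{O(1)}$, because $\bigl|\log|\beta|\bigr|\le[F:\Q]\,h(\beta)$.

The first lemma turns approximate proportionality into exact proportionality. It is the only place where units and Theorem \ref{baker} occur.

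\begin{lemma}\label{rigid}
For each $\eps>0$ there is an effectively computable $C=C(\xi,\eps)$ with the following property. Let $P\in\Z[T]$ and $Q\in F[T]$ have degree at most $n$, and put $X=H(P)$. Suppose that, for some $t\in\C$ and $M\ge2$,
$$
H(P-tQ)\le X^{1-\eps},\qquad N(P)\le M,\qquad h(Q)\le\log M,\qquad X>M^C.
$$
Then there is $\lambda\in F$ such that $P(\xi_i)=\lambda Q(\xi_i)$ whenever $Q(\xi_i)\ne0$.
\end{lemma}

\begin{proof}
Fix fundamental units $\eta_1,\dots,\eta_r$ of $K$. By Dirichlet's theorem, the vector $\bigl(\log|P(\xi_i)|-\frac1d\log N(P)\bigr)_i$ is a real linear combination of the independent vectors $(\log|\sigma_i(\eta_k)|)_i$. Its coordinates are $O(\log X)$, by \eqref{trivial}. Rounding the coefficients of the combination to integers $b_k$, we get
$$
P(\xi)=\mu\,\eta_1^{b_1}\cdots\eta_r^{b_r},\qquad|b_k|\le C_1\log X,
$$
where $C_1=C_1(\xi)>0$ and $\mu$ is an algebraic integer whose conjugates have modulus $\ll N(P)^{1/d}$. In particular, $h(\mu)\ll\log M$.

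If $C$ is large, then $|t|H(Q)\ge X-X^{1-\eps}\ge X/2$, so $|t|\ge XM^{-O(1)}$. Hence, whenever $Q(\xi_i)\ne0$, we have $|tQ(\xi_i)|\ge XM^{-O(1)}$ and
$$
\Bigl|\frac{P(\xi_i)}{tQ(\xi_i)}-1\Bigr|\le X^{-\eps}M^{O(1)}.
$$
For two such indices $i,j$, and $C$ large, the number
$$
\gamma=\frac{P(\xi_i)Q(\xi_j)}{P(\xi_j)Q(\xi_i)}
=\frac{\sigma_i(\mu)Q(\xi_j)}{\sigma_j(\mu)Q(\xi_i)}\,\prod_{k=1}^r\Bigl(\frac{\sigma_i(\eta_k)}{\sigma_j(\eta_k)}\Bigr)^{b_k}
$$
therefore satisfies $|\gamma-1|\le X^{-\eps/2}$. The factor in front of the product has height $\ll\log M$. If $\gamma\ne1$, then Theorem \ref{baker}, with $B=C_1\log X$ and with $\eps/(2C_1)$ in place of $\eps$, gives $\log X\le C_2(\xi,\eps)\log M$. Choosing $C\ge C_2$, we conclude that $\gamma=1$.
\end{proof}

Suppose now that $\oxi=g(\xi)$ with $g\in\Q[T]$. Complex conjugation gives $g(g(\xi))=\xi$, while $g(\xi)\ne\xi$. Applying $G$, we see that $g$ acts on the conjugates of $\xi$ as an involution without fixed points, which commutes with $G$. Whenever $\oxi\in K$, we number the conjugates so that the orbits of $g$ are the pairs $\{\xi_{2j-1},\xi_{2j}\}$, $1\le j\le d/2$. The group $G$ permutes these pairs transitively. The first one is $\{\xi,\oxi\}$, but the others need not consist of complex conjugates.

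\begin{lemma}\label{dim}
Let $n=3$ and $\xi$ be as in Theorem \ref{th3}, or let $n=4$ and $\xi$ be as in Theorem \ref{th4}. For any $\theta_1,\dots,\theta_{d/2}\in F^\times$, the $F$-vector space
$$
V=\{R\in F[T]:\ \deg R\le n,\ \ R(\xi_{2j})=\theta_jR(\xi_{2j-1})\ \hbox{ for }1\le j\le d/2\}
$$
has dimension at most $2$.
\end{lemma}

\begin{proof}
Put $q_j=(T-\xi_{2j-1})(T-\xi_{2j})$. An element of $V$ which vanishes at one root of $q_j$ vanishes at both. Suppose that $\dim V\ge3$. For any $i\ne j$, some nonzero element of $V$ vanishes at $\xi_{2i}$ and $\xi_{2j}$, and so is divisible by $q_iq_j$. This is impossible if $n=3$.

If $n=4$, it shows that $q_iq_j\in V$ for all $i\ne j$. Since $1,\xi+\oxi,\xi\oxi$ are part of a $\Q$-basis of $K$, the $d\times3$ matrix of their conjugates has rank $3$. In other words, the $q_j$ span the space of polynomials of degree at most $2$. There are $d/2\ge4$ of them, so they still span it after a suitable $q_i$ is removed. Thus $V$ contains all multiples of $q_i$ of degree at most $4$. But for $j\ne i$ the multiple $(T-\xi_{2j})\,q_i$ vanishes at exactly one root of $q_j$, a contradiction.
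\end{proof}

\section{Proofs}\label{proofs}

\subsection{The common step}
All four theorems follow from the next statement.

\begin{proposition}\label{main}
Let $n=2$, $3$ or $4$, and let $\xi$ be as in Theorem \ref{th2}, \ref{th3} or \ref{th4}, respectively. There is an effectively computable $C_0=C_0(\xi)\ge2$ with the following property. If $P\in\Z[T]$ is nonzero, of degree at most $n$ and height $X$, and if $M\ge2$ satisfies
\begin{equation}\label{hyp}
N(P)\le M,\qquad|P(\xi_i)|\ge X/M\quad(3\le i\le d),
\end{equation}
then $X\le M^{C_0}$.
\end{proposition}

\begin{proof}
Assume that $X>M^{C_0}$, with $C_0$ sufficiently large; the implied constants below do not depend on $C_0$. By \eqref{hyp}, we have $|P(\xi)|^2\le M(M/X)^{d-2}\le1$. We first find $t\in\C$ and $Q\in F[T]$, of degree at most $n$, such that
\begin{equation}\label{approx}
Q(\xi)=0,\qquad h(Q)\ll\log M,\qquad H(P-tQ)\le M^{O(1)}.
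\end{equation}

For $n=2$, take $Q=(T-\xi_1)(T-\xi_2)$ and let $t$ be the coefficient of $T^2$ in $P$. Then $P-tQ$ has degree at most $1$ and has modulus at most $1$ at $\xi_1$ and $\xi_2$, so its height is $\ll1$.

For $n=3,4$, put $\theta_j=P(\xi_{2j})/P(\xi_{2j-1})$. We have $|\theta_1|=1$, and $|\theta_j|^{\pm1}\ll M$ for $j\ge2$, by \eqref{trivial} and \eqref{hyp}. As $G$ permutes the pairs, every conjugate of $\theta_j$ is of the form $\theta_k^{\pm1}$. Hence $N(P)\theta_j$ is an algebraic integer whose conjugates have modulus $\ll M^2$, and so $h(\theta_j)\ll\log M$. The corresponding space $V$ of Lemma \ref{dim} contains $P$. By that lemma and Cramer's rule, $V$ is spanned by two polynomials $A_1,A_2$ (one of which may be zero) with $h(A_1),h(A_2)\ll\log M$. They do not both vanish at $\xi$, since $P(\xi)\ne0$, so we may arrange that $A_1(\xi)=1$. Put $Q=A_2-A_2(\xi)A_1$. Then $Q(\xi)=0$, and $A_1,Q$ span $V$. Evaluation at $\xi$ shows that
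$$
P=P(\xi)A_1+tQ
$$
for some $t$, and \eqref{approx} follows.

For $i\ge3$ we have $|P(\xi_i)|\ge X/M>|(P-tQ)(\xi_i)|$, so $Q(\xi_i)\ne0$. Lemma \ref{rigid}, applied with $\eps=1/2$ and with a fixed power of $M$ in place of $M$, now provides $\lambda$ such that $P-\lambda Q$ vanishes at $\xi_3,\dots,\xi_d$. This polynomial does not vanish at $\xi$, whence $d-2\le n$. As $d\ge2n$, we have a contradiction unless $n=2$ and $d=4$.

In that case, $P-\lambda Q$ is a constant multiple of $S=(T-\xi_3)(T-\xi_4)$, and $Q$ vanishes at $\xi_1$ and $\xi_2$. Thus $P(\xi_2)=\rho P(\xi_1)$, where $\rho=S(\xi_2)/S(\xi_1)$ depends only on $\xi$. Since $\xi_2\notin\Q(\xi_1)$, some $\sigma\in G$ fixes $\xi_1$ and sends $\xi_2$ to $\xi_3$ or $\xi_4$. Then
$$
X/M\le|P(\sigma(\xi_2))|=|\sigma(\rho)|\,|P(\xi_1)|\ll1,
$$
which is again a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{th2} to \ref{thnf}}

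\begin{proof}[Proof of Theorems \ref{th2}, \ref{th3} and \ref{th4}]
Let $\alpha$ have degree at most $n$, let $P$ be its minimal polynomial over $\Z$, and put $X=H(P)$. We may assume that $|\xi-\alpha|\le1$. Then $|P(\xi_1)|=|P(\xi_2)|\ll X|\xi-\alpha|$, and \eqref{trivial} gives, for each $i\ge3$,
$$
1\le N(P)\ll|\xi-\alpha|^2X^{d-1}|P(\xi_i)|\ll|\xi-\alpha|^2X^d.
$$
Consequently \eqref{hyp} holds for some $M$ with $2\le M\ll|\xi-\alpha|^2X^d$. Proposition \ref{main} gives $M\ge X^{1/C_0}$, whence
$$
|\xi-\alpha|\gg X^{-\frac d2+\frac1{2C_0}}.
$$
This is the required inequality, with $\kappa=1/(2C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thnf}]
Every conjugate of $\xi$ satisfies the hypotheses of Theorem \ref{th4}. Let $C_0$ be a constant for which Proposition \ref{main}, with $n=4$, holds for all of them. Since $N(P)\ge1$, we may assume that $X=H(P)$ is large. List the conjugates of $\xi$ as $z_1,\dots,z_d$, so that
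$$
|P(z_1)|\le\dots\le|P(z_d)|,\qquad z_2=\overline{z_1},\qquad z_4=\overline{z_3}.
$$
The proposition, applied to $z_1$ with $M=\max\{2N(P),X/|P(z_3)|\}$, shows that either $2N(P)\ge X^{1/C_0}$, and we are done, or
$$
|P(z_i)|\le X^{1-1/C_0}\qquad(1\le i\le4).
$$
In the second case, put $Q=(T-z_1)\cdots(T-z_4)$ and let $t$ be the coefficient of $T^4$ in $P$. The polynomial $P-tQ$ has degree at most $3$ and agrees with $P$ at $z_1,\dots,z_4$. As $X$ is large, Lagrange interpolation gives $H(P-tQ)\le X^{1-\eps}$ with $\eps=1/(2C_0)$. Choose $M'\ge2$ such that $h(Q)\le\log M'$ and $N(P)\le M'\ll N(P)$. No polynomial $P-\lambda Q$ can vanish at all the $d-4>4$ points $z_5,\dots,z_d$, for it has degree at most $4$ and is nonzero at $z_1$. Lemma \ref{rigid} therefore forces $X\le(M')^{C}$, where $C=C(\xi,\eps)$. Hence $N(P)\gg X^{1/C}$.
\end{proof}

\end{document}
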